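# The ALPs from the Bottom: Bounding exotic top decays to long lived axion-like particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive new bounds on top decays to long lived axion-like particles (ALPs) coupled to right-handed up-type quarks. The top–charm coupling induces $b\to s$ and $b\to d$ transitions, and cancelling them requires a coupling to leptons which shortens the ALP lifetime. For a 10 GeV ALP and a cutoff of $10^6$ GeV, every flavour matrix therefore obeys $\mathrm{Br}(t\to ac)\le 4.3\times10^{-5}\,\mathrm{m}/c\tau$. Together with the proposed LHC calorimeter search, this gives a sensitivity of $7\times10^{-5}$ for all $c\tau\ge0.1$ m. At 25–65 GeV and decay lengths of a few metres, the bound is two to three orders of magnitude below the displaced vertex limits. For a 2 GeV ALP, CKM unitarity implies a minimal production rate in $b$ decays. At $c\tau=1$ m we project a background free reach of $3\times10^{-9}$ for SHiP even with the most destructive interference, beyond the $10^{-8}$ projected for the high luminosity LHC.

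## 1 Introduction

The LHC has produced several hundred million top quarks, which makes their rare decays a natural place to look for light, weakly coupled particles. ALPs with flavour violating couplings to right-handed up-type quarks, known as charming ALPs [1], are a simple example. Carmona, Elahi, Scherb and Schwaller [2] proposed to search for $t\to aq$, $q=u,c$, with the ALP decaying in the hadronic calorimeter. For $m_a=2$ and 10 GeV they found a Run 3 reach below $10^{-4}$ in a window of lifetimes. Without background this improves to about $10^{-7}$, and to $10^{-8}$ at the high luminosity LHC (HL-LHC). At long lifetimes the sensitivity is lost, leaving single top limits of $10^{-4}$–$10^{-3}$.

ATLAS has since searched for this decay with displaced vertices at $m_a=40$ and 55 GeV [3]. Cheung et al. [4] obtained stronger limits from a recast of a multijet vertex search. Far detectors have been studied for a related dark QCD model [5].

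The coupling that produces the ALP also lets it decay. Bahl, Koren and Wang [6] pointed out that this limits the lifetime of any singlet produced in top decays. They computed the loop induced and four-body widths numerically, one operator at a time, and discussed flavour constraints. Radiative effects of top flavour violation were also studied in Refs. [7, 8], and we rely on the renormalisation group (RG) equations of Refs. [9, 10].

Single-operator results do not constrain the scenario of Ref. [2], where the diagonal couplings are free. A top-diagonal coupling about ten times smaller than the top–charm coupling can cancel the $b\to s$ amplitude. Here we obtain bounds that survive this interference. For heavy ALPs we eliminate the diagonal coupling in favour of the leptonic width, and for light ALPs we eliminate it with CKM unitarity. All our numbers follow from closed formulas and published inputs.

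Section 2 gives the induced couplings. Section 3 derives the constraints that apply today, and Section 4 the prospects at SHiP and the LHC. The loop and phase space calculations are in the appendices.

## 2 Charming ALPs and their couplings to bottom quarks

The model is

$$\mathcal L=\frac12(\partial a)^2-\frac{m_a^2}{2}a^2+\frac{\partial_\mu a}{f}\,c_{ij}\,\bar u_{Ri}\gamma^\mu u_{Rj},\tag{1}$$

with $c$ hermitian and all other $\overline{\rm MS}$ couplings of the ALP zero at the scale $\Lambda$. As in Ref. [2] we take $\Lambda=10^6$ GeV. We call the choice made there, $c_{11}=c_{22}=c_{33}$, $c_{13}=c_{23}$, $c_{12}=0$, the benchmark couplings. Unless stated otherwise, $c$ is arbitrary.

With $c_{i3}$ evaluated at the top mass, the exotic branching ratios are [2]

$$\mathrm{Br}_{q_i}\equiv\mathrm{Br}(t\to aq_i)=K\frac{|c_{i3}|^2}{f^2},\qquad K=\frac{m_t^3}{32\pi\Gamma_t}\Big(1-\frac{m_a^2}{m_t^2}\Big)^2 .\tag{2}$$

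For $m_t=172.5$ GeV and $\Gamma_t=1.42$ GeV, a light ALP has $K=3.6\times10^4\ \mathrm{GeV}^2$.

Below the weak scale, loops generate

$$\mathcal L\supset\frac{\partial_\mu a}{f}\Big[\frac{c_\ell}{2}\sum_\ell\bar\ell\gamma^\mu\gamma_5\ell+\sum_{j=d,s}\big(k_j\,\bar d_{Lj}\gamma^\mu b_L+\text{h.c.}\big)\Big].\tag{3}$$

Appendices A and B show that these couplings satisfy

$$k_j=V_{tb}\Big[\frac{c_\ell}{6}V_{tj}^*+\kappa\big(V_{cj}^*c_{23}+\rho\,V_{uj}^*c_{13}\big)\Big],\qquad\kappa=\eta\,\frac{y_c}{y_t},\quad\rho=\frac{y_u}{y_c},\tag{4}$$

where

$$\eta=1-e^{-s}+\frac{y_t^2}{16\pi^2}\Big(\frac14+\frac32\frac{\ln x}{x-1}\Big),\qquad s=\int_{\bar m_t}^\Lambda\frac{d\mu}{\mu}\frac{y_t^2(\mu)}{16\pi^2},\qquad x=\frac{\bar m_t^2}{m_W^2}.\tag{5}$$

The unknown $c_{33}$ enters Eq. (4) only through the lepton coupling $c_\ell=\frac23(1-e^{-9s})\,c_{33}(\Lambda)$.

We run $y_t$ with one-loop QCD only, which slightly underestimates $s$ and gives

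$$s=\frac{y_t^2}{8\pi\alpha_s}\Big[1-\Big(1+\frac{7\alpha_s}{2\pi}\ln\frac{\Lambda}{\bar m_t}\Big)^{-1/7}\Big].$$

At $\bar m_t=163$ GeV the inputs are $y_t=0.936$, $\alpha_s=0.108$, $y_c/y_t=3.7\times10^{-3}$ and $\rho=2\times10^{-3}$. Then

$$s=0.0315,\qquad\eta=0.036,\qquad\kappa=1.33\times10^{-4}.\tag{6}$$

We expect two-loop corrections to $\kappa$ of order 10%. For $\Lambda=10^4$ GeV one finds $\eta=0.023$, and the loop induced bounds below weaken by a factor of about 2.5.

We write $\|k\|^2=|k_d|^2+|k_s|^2$ and $w^2=1-|V_{tb}|^2$, with $w=0.042$. Relative corrections of order $w^2$ are dropped.

## 3 Constraints

### 3.1 Search independent limits on exotic top decays

Take $10\ \mathrm{GeV}\le m_a\le65$ GeV. The decays $a\to b\bar s,\ b\bar d$, their conjugates and $a\to\ell^+\ell^-$ have the combined width $(A_b\|k\|^2+A_\ell c_\ell^2)/f^2$, with

$$A_b=\frac{3m_a\bar m_b^2}{8\pi}\Big(1-\frac{M_b^2}{m_a^2}\Big)^2,\qquad A_\ell=\frac{m_a}{8\pi}\sum_\ell m_\ell^2\sqrt{1-\frac{4m_\ell^2}{m_a^2}}.\tag{7}$$

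We use the running mass $\bar m_b(m_a)$ in the coupling and $M_b=4.8$ GeV in the phase space, and omit the positive QCD correction. These choices are conservative.

For any complex $\xi$ and $\zeta$, CKM unitarity gives

$$\sum_{j=d,s}|V_{cj}^*\xi+V_{uj}^*\zeta|^2=|\xi|^2+|\zeta|^2-|V_{cb}^*\xi+V_{ub}^*\zeta|^2\ge(1-w^2)\big(|\xi|^2+|\zeta|^2\big).$$

Thus $c_{13}$ alone cannot cancel $c_{23}$. Since $|V_{td}|^2+|V_{ts}|^2=w^2$, the triangle and Cauchy–Schwarz inequalities applied to Eq. (4) yield

$$\kappa|c_{23}|\le\|k\|+\frac w6|c_\ell|\le\Big(\frac1{A_b}+\frac{w^2}{36A_\ell}\Big)^{1/2}\big(A_b\|k\|^2+A_\ell c_\ell^2\big)^{1/2}.$$

Equivalently,

$$A_b\|k\|^2+A_\ell c_\ell^2\ \ge\ \frac{A_b\kappa^2|c_{23}|^2}{1+w^2A_b/(36A_\ell)}.\tag{8}$$

In our mass range $A_b/A_\ell<10$, so the denominator is below $1.0005$. The coupling $c_{33}$ can switch off $a\to b\bar s$ completely, but it cannot lower the combined width by more than 0.05%.

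The same step controls the terms omitted from Eq. (4). Suppose a coupling $g$ has its own partial width $A_g|g|^2/f^2$ and shifts $\|k\|$ by at most $\delta|g|$. It then adds $\delta^2A_b/A_g$ to the denominator of Eq. (8). The entries $c_{11},c_{12},c_{22}$ contribute in two ways:

- Light quark loops and weak four-fermion operators (see Ref. [11]) give $\delta\sim G_Fm_b^2|V_{cb}|/16\pi^2\sim10^{-7}$.
- Two-loop gauge mixing shifts $c_\ell$ by about $10^{-4}\,\mathrm{Tr}\,c$, which gives $\delta\sim10^{-6}$.

Even for the smallest width, that of $a\to u\bar u$, one has $A_b/A_g\lesssim5\times10^6$. These terms are therefore negligible.

Heavier ALPs also decay at tree level through $a\to\bar q\,t^*\to\bar q\,bW^*$. Appendix C shows that this width, including the conjugate mode, is at least $A_4|c_{i3}|^2/f^2$ for each flavour, with

$$A_4=\frac{3G_F^2m_a^9}{10240\,\pi^5m_t^2}\,\max\Big(0,\,1-\frac{16M_b^2}{m_a^2}\Big).\tag{9}$$

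Adding the channels and using Eq. (2), we obtain our main result. For every hermitian $c$,

$$\boxed{\ \frac{\mathrm{Br}_c}{L_c}+\frac{\mathrm{Br}_u}{L_u}\le\frac1{c\tau}\ },\qquad L_c=\frac{\hbar c\,K}{A_b\kappa^2+A_4},\quad L_u=\frac{\hbar c\,K}{A_4}.\tag{10}$$

The lengths $L_c$ and $L_u$ are listed in Table 1.

| $m_a$ [GeV] | $\bar m_b$ [GeV] | $A_b\kappa^2$ [GeV³] | $A_4$ [GeV³] | $L_c$ [m] | $L_u$ [m] |
|---|---|---|---|---|---|
| 10 | 3.61 | $1.63\times10^{-7}$ | 0 | $4.3\times10^{-5}$ | – |
| 25 | 3.23 | $5.1\times10^{-7}$ | $6.8\times10^{-9}$ | $1.3\times10^{-5}$ | $1.0\times10^{-3}$ |
| 40 | 3.08 | $7.8\times10^{-7}$ | $8.8\times10^{-7}$ | $3.8\times10^{-6}$ | $7.2\times10^{-6}$ |
| 55 | 2.99 | $1.0\times10^{-6}$ | $1.8\times10^{-5}$ | $3.1\times10^{-7}$ | $3.2\times10^{-7}$ |
| 65 | 2.94 | $1.2\times10^{-6}$ | $8.3\times10^{-5}$ | $6.2\times10^{-8}$ | $6.3\times10^{-8}$ |

*Table 1: The coefficients in Eq. (10) for $\Lambda=10^6$ GeV.*

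At $m_a=10$ GeV, the bound falls below the top + jet limit of $10^{-3}$ [2] for $c\tau>4.3$ cm, and below $10^{-4}$ for $c\tau>0.43$ m. For $c\tau\gtrsim10$ m, neither the conservative calorimeter search nor the single top limit of Ref. [2] goes below about $10^{-4}$. Equation (10) gives $4.3\times10^{-6}$ at 10 m and $4.3\times10^{-7}$ at 100 m, which is stronger by factors of about 20 and 200. For the benchmark couplings the same numbers bound $\mathrm{Br}_u$.

At higher masses we compare with the trackless-jet recast of Ref. [4]. It excludes 3.0 events, and its Eq. (3.1) predicts $1.56\times10^8\,\epsilon\,(\mathrm{Br}_u+\mathrm{Br}_c)$ events in 139 fb⁻¹. Table 2 uses the efficiencies $\epsilon$ published there. They were obtained for an ALP with axial couplings to all quarks, so the comparison ignores their dependence on the hadronic final state.

| $m_a$ [GeV] | $c\tau$ [m] | $\epsilon$ | Run 2 | 3 ab⁻¹ | Eq. (10) |
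|---|---|---|---|---|---|
| 25 | 3.00 | $6.8\times10^{-6}$ | $2.8\times10^{-3}$ | $1.3\times10^{-4}$ | $8.6\times10^{-6}$ |
| 40 | 1.79 | $6.5\times10^{-5}$ | $3.0\times10^{-4}$ | $1.4\times10^{-5}$ | $2.8\times10^{-6}$ |
| 65 | 1.08 | $2.7\times10^{-4}$ | $7.1\times10^{-5}$ | $3.3\times10^{-6}$ | $5.8\times10^{-8}$ |

*Table 2: Upper limits on $\mathrm{Br}_u+\mathrm{Br}_c$ for $|c_{13}|=|c_{23}|$. The 3 ab⁻¹ column is scaled with luminosity, as in Ref. [4].*

At these points Eq. (10) is about 100–1200 times stronger than the Run 2 limits and 5–60 times stronger than their HL-LHC extrapolation. At centimetre decay lengths the vertex search remains stronger.

### 3.2 Recast of searches for rare $B$ decays

For $m_a=2$ GeV the couplings $k_j$ produce the ALP in $B$ decays. The exclusive rate is [12]

$$\mathrm{Br}(B^+\to K^+a)=\frac{\tau_Bm_B^2\,p_K}{32\pi}\Big(1-\frac{m_K^2}{m_B^2}\Big)^2f_0^2\,\frac{|k_s|^2}{f^2}=1.96\times10^{11}\,\mathrm{GeV}^2\,\frac{|k_s|^2}{f^2}.\tag{11}$$

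Here $p_K=2.23$ GeV, $\tau_B=1.64$ ps and $f_0=0.36$, slightly below the value of Ref. [13].

Consider the benchmark couplings and let $b_\mu=\mathrm{Br}(a\to\mu^+\mu^-)$. Then $c_\ell^2/f^2=b_\mu\hbar/(A_\ell\tau)$, with $A_\ell=8.8\times10^{-4}\ \mathrm{GeV}^3$. The $c_{13}$ term in $k_s$ is negligible, so Eq. (4) gives $\kappa|V_{cs}c_{23}|\le|k_s|+|V_{ts}c_\ell|/6$. With $|V_{cs}|=0.974$ and $|V_{ts}|=0.041$ this reads

$$\sqrt{\mathrm{Br}_c}\le\sqrt{\frac{\mathrm{Br}(B^+\to K^+a)}{0.09}}+\sqrt{2.3\times10^{-5}\,b_\mu\frac{1\,\mathrm m}{c\tau}}.\tag{12}$$

To estimate $b_\mu$ we use quark–hadron duality, as Ref. [2] does. The hadronic width is [10]

$$\Gamma_{\rm had}=\frac{\alpha_s^2m_a^3}{8\pi^3f^2}\Big(1+\frac{83\alpha_s}{4\pi}\Big)C^2,\qquad C=\tfrac12\big[(c_{11}-c_\ell)(1+B_c)+2c_\ell\big],$$

where $c_{11}$ is taken at $\Lambda$ and $B_c\simeq-0.2$ is the charm loop function. With $c_\ell=0.165\,c_{11}$ and $\alpha_s=0.30$ we find $b_\mu\simeq0.01$.

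At this mass, the LHCb limits on $\mathrm{Br}(B^+\to K^+a)\,b_\mu$ are at most $10^{-7}$ at 95% C.L. for lifetimes of 0.1–1000 ps [14]. Equation (12) then gives

$$\mathrm{Br}_u=\mathrm{Br}_c\lesssim2.4\times10^{-4}\qquad(1\ \mathrm{cm}\le c\tau\le30\ \mathrm{cm}).\tag{13}$$

Changing $b_\mu$ by a factor of two moves this between $2.0\times10^{-4}$ and $3.3\times10^{-4}$. It improves on the top + jet limit although we used only the weakest value quoted by LHCb. Their pointwise limits, or those of CMS [15], could strengthen it.

For very long lifetimes the second term of Eq. (12) vanishes and $B\to K$ plus missing energy applies. The Belle II data show an excess of about $9\times10^{-6}$ near this mass [16], which would correspond to $\mathrm{Br}_c\simeq10^{-4}$.

## 4 Search strategies and prospects

### 4.1 Signal properties

An inclusive search for a light ALP is sensitive to both $b\to sa$ and $b\to da$. At leading order,

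$$\mathrm{Br}_b\equiv\mathrm{Br}(b\to aX)=\frac{\tau_bm_b^3}{32\pi}\Big(1-\frac{m_a^2}{m_b^2}\Big)^2\frac{\|k\|^2}{f^2}.\tag{14}$$

We take $m_a=2$ GeV, $\tau_b=1.5$ ps and the conservative value $m_b=4.18$ GeV. In this subsection we assume $|c_{13}|\le|c_{23}|$. If $c_\ell=0$, Eqs. (2), (4) and (14) give $\mathrm{Br}_b=0.48\,\mathrm{Br}_c$.

For general $c_\ell$, consider the combination

$$V_{td}^*k_s-V_{ts}^*k_d=V_{tb}\,\kappa\big[(V_{td}V_{cs}-V_{ts}V_{cd})^*c_{23}+\rho\,(V_{td}V_{us}-V_{ts}V_{ud})^*c_{13}\big].$$

Every term proportional to $V_{tj}^*$ has dropped out, including higher order terms of that form. A $2\times2$ minor of a unitary $3\times3$ matrix has the modulus of the complementary element. The two minors above therefore have moduli $|V_{ub}|$ and $|V_{cb}|$. The left side is at most $w\|k\|$ in modulus, so

$$\|k\|\ge\frac\kappa w\big(|V_{ub}c_{23}|-\rho|V_{cb}c_{13}|\big).\tag{15}$$

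With $|V_{ub}|=3.7\times10^{-3}$ and $\rho|V_{cb}/V_{ub}|=0.023$, we find for every $c_{33}$ and all phases

$$\mathrm{Br}_b\ge3.6\times10^{-3}\,\mathrm{Br}_c.\tag{16}$$

The entries $c_{11},c_{12},c_{22}$ shift Eq. (15) by about $10^{-7}$ times their size. This is at most a 10% effect if they do not exceed $10|c_{23}|$, which we assume. The three coupling ratios displayed in Ref. [2] satisfy both assumptions.

### 4.2 Acceptance at SHiP

SHiP plans to collect $6\times10^{20}$ protons of 400 GeV on target [17], with $1.6\times10^{-7}$ primary $b\bar b$ pairs per proton [18]. This amounts to $N_b=1.9\times10^{14}$ $b$ hadrons, without cascade production. We model the central part of the decay volume as a cone of half-angle $\theta_0=15$ mrad, extending from 33 m to 83 m behind the target.

We make one assumption about production. In the proton–nucleon centre of mass frame, the forward cone contains at least as many ALPs as it would for an isotropic distribution. This is expected, since heavy flavour production is elongated along the beam. No assumption about the energy spectrum is needed.

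The centre of mass frame has $\gamma=14.6$. An ALP with energy $E$, momentum $p$ and polar angle $\theta^*$ in that frame has $E<14$ GeV, which implies $p<\beta E$. Its laboratory angle obeys

$$\tan\theta=\frac{p\sin\theta^*}{\gamma(p\cos\theta^*+\beta E)}\le\frac1\gamma\tan\frac{\theta^*}2 .$$

All ALPs with $\tan(\theta^*/2)\le\gamma\theta_0$ are therefore inside the cone. They make up a fraction of at least $\gamma^2\theta_0^2/(1+\gamma^2\theta_0^2)=0.046$.

The laboratory momenta of these ALPs lie between $\gamma\beta m_a$ and 400 GeV. Their mean flight distances $\lambda$ thus lie between $14.5\,c\tau$ and $200\,c\tau$. The decay probability $P(\lambda)=e^{-33\,\mathrm m/\lambda}-e^{-83\,\mathrm m/\lambda}$ has a single maximum, so its minimum $P_{\min}$ on this interval is at an endpoint. The number of decays in the volume satisfies

$$N\ge0.046\,N_bP_{\min}\mathrm{Br}_b=8.8\times10^{12}\,P_{\min}\,\mathrm{Br}_b.\tag{17}$$

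### 4.3 Sensitivity at SHiP and the LHC

We adopt the convention of the background free projections in Ref. [2] and require ten decays, without a reconstruction efficiency. Table 3 shows the resulting reach.

| $c\tau$ [m] | $P_{\min}$ | $\mathrm{Br}_c$ for $c_\ell=0$ | $\mathrm{Br}_c$ for any $c_{33}$ |
|---|---|---|---|
| 0.5 | 0.0105 | $2\times10^{-10}$ | $3\times10^{-8}$ |
| 1 | 0.099 | $2.4\times10^{-11}$ | $3.2\times10^{-9}$ |
| 10 | 0.024 | $1\times10^{-10}$ | $1.3\times10^{-8}$ |
| 100 | 0.0025 | $1\times10^{-9}$ | $1.3\times10^{-7}$ |

*Table 3: Values of $\mathrm{Br}(t\to ac)$ above which Eq. (17) gives at least ten decays at SHiP, for $m_a=2$ GeV.*

At $c\tau=1$ m the least favourable $c_{33}$ gives a reach three times better than the best HL-LHC value of Ref. [2], and thirty times better than the Run 3 value. Without interference the gain over the HL-LHC is about 400.

Finally we combine Eq. (10) with the calorimeter search at $m_a=10$ GeV. Table 1 of Ref. [2] lists $B=6.39\times10^4$ background events in 350 fb⁻¹, so the criterion $S/\sqrt{S+B}=2$ requires $S=508$. It also lists $2.16\times10^4$ signal events for a branching ratio of $10^{-3}$ at $c\tau_0=0.1$ m. That number counts the exotic decay of only one of the two top quarks. Including both, the reach at $c\tau_0$ is $U_0=1.18\times10^{-5}$.

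Let $h(t)\ge0$ be the probability to select an event in which the ALP decays at proper time $t$. The efficiency satisfies

$$\tau\,\epsilon(\tau)=\int_0^\infty dt\,h(t)\,e^{-t/\tau},$$

which is non-decreasing in $\tau$. For $\tau\ge\tau_0$ the reach is therefore no worse than $U_0\tau/\tau_0$. The smaller of two numbers does not exceed their geometric mean, so a null result would imply

$$\mathrm{Br}_c\le\min\Big(U_0\frac{\tau}{\tau_0},\frac{L_c}{c\tau}\Big)\le\sqrt{\frac{U_0L_c}{c\tau_0}}=7.1\times10^{-5}\qquad\text{for all }c\tau\ge0.1\ \mathrm m.\tag{18}$$

With the original signal normalisation the result is $1.0\times10^{-4}$. The sensitivity that Ref. [2] found in a window of lifetimes thus extends to all longer lifetimes.

## 5 Conclusions

We have bounded $t\to ac$ in the charming ALP model in a way that cannot be evaded by tuning the top-diagonal coupling. Between 10 and 65 GeV, Eq. (10) limits the product of branching ratio and lifetime for every flavour matrix. At long lifetimes it is stronger than the existing limits and the conservative projection of Ref. [2], and it removes the upper end of the lifetime window of the calorimeter search. At 2 GeV, Eq. (16) guarantees a flux of ALPs from $b$ decays, with which SHiP could probe top branching ratios below the HL-LHC projection.

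These results do not replace the direct searches. The calorimeter search remains the more sensitive probe near its optimal lifetimes, and we obtain no improvement for a pure top–up coupling at 2 or 10 GeV. The SHiP reach is a projection under the assumptions of Section 4. The loop induced bounds also rely on the boundary condition of Eq. (1), and a suitably tuned left-handed coupling at the cutoff would evade them.

## A Running of the couplings

Let $c_Q$ and $c_u$ be the couplings to quark doublets and up-type singlets, in the basis where the up Yukawa matrix $Y$ is diagonal. Neglecting the other Yukawa matrices, the one-loop equations [9, 10] can be written as

$$16\pi^2\frac{dc_Q}{d\ln\mu}=\tfrac12\{c_Q,YY^\dagger\}-Yc_uY^\dagger,$$

$$16\pi^2\frac{dc_u}{d\ln\mu}=\{c_u,Y^\dagger Y\}-2Y^\dagger c_QY-2X,\qquad16\pi^2\frac{dc_\ell}{d\ln\mu}=2X,$$

with $X=3\,\mathrm{Tr}(c_QYY^\dagger-c_uY^\dagger Y)$. We use the variable $s$, with $ds=-y_t^2\,d\ln\mu/16\pi^2$ and $s=0$ at $\Lambda$, and work to first order in $r_i=y_i/y_t$ for $i=1,2$.

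For the diagonal entries define $c_t=(c_u-c_Q)_{33}$. Then $X=-3y_t^2c_t$, and

$$\frac{dc_t}{ds}=-9c_t,\qquad\frac{d(c_Q)_{33}}{ds}=c_t,\qquad\frac{dc_\ell}{ds}=6c_t.$$

Both $c_Q$ and $c_\ell$ vanish at $\Lambda$. Hence $c_\ell=6(c_Q)_{33}=\frac23(1-e^{-9s})\,c_{33}(\Lambda)$.

For the off-diagonal entries, including the Standard Model running of $r_i$,

$$\frac{d(c_u)_{i3}}{ds}=-(c_u)_{i3},\qquad\frac{dr_i}{ds}=\frac32r_i,\qquad\frac{d(c_Q)_{i3}}{ds}=-\frac12(c_Q)_{i3}+r_i(c_u)_{i3}.$$

The product $r_i(c_u)_{i3}$ grows as $e^{s/2}$. The solution that vanishes at $\Lambda$ is

$$(c_Q)_{i3}=(1-e^{-s})\,r_i\,(c_u)_{i3}.$$

Rotating to the down quark mass basis, $k_j=(V^\dagger c_QV)_{jb}$, gives Eq. (4) with the term $1-e^{-s}$ in $\eta$. The entries $(c_Q)_{3i}$ add a term proportional to $V_{tj}^*$, of relative size $w^2$.

## B Matching at the weak scale

We insert $\bar u_{Ri}\gamma^\mu t_R$ at zero momentum into the $W$ and Goldstone loops for $b\to d_j$, in Feynman gauge with $d=4-2\varepsilon$. The result is $V_{ij}^*V_{tb}\,c_{i3}\,(y_iy_t/16\pi^2)\,F\,\gamma^\mu P_L$, with $F=F_W+F_G$.

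The $W$ loop needs a mass insertion on each quark line. Its numerator is $-2m_im_t\gamma^\mu P_L$, and

$$F_W=2m_W^2\int_0^\infty\frac{z\,dz}{(z+m_i^2)(z+m_t^2)(z+m_W^2)}\ \xrightarrow{m_i\to0}\ \frac{2\ln x}{x-1}.$$

The Goldstone loop with momentum $l$ has the numerator $(\gamma\cdot l)\gamma^\mu(\gamma\cdot l)P_L$, which averages to $-\frac12(1-\frac\varepsilon2)\,l^2\gamma^\mu P_L$. For $m_i\to0$,

$$F_G=\frac12\Big(1-\frac\varepsilon2\Big)\Big[\frac1{\bar\varepsilon}+\ln\frac{\mu^2}{m_t^2}+1-\frac{\ln x}{x-1}\Big].$$

After subtracting the pole,

$$F=\frac12\ln\frac{\mu^2}{m_t^2}+\frac14+\frac32\frac{\ln x}{x-1}.$$

The logarithm cancels the scale dependence found in Appendix A. The remainder, equal to 0.93, is the last term of Eq. (5).

For $m_i=m_t$ the same diagrams give

$$F=\frac12\ln\frac{\mu^2}{m_t^2}-\frac14+\frac32\,\frac{x-1-\ln x}{(x-1)^2},$$

in agreement with Ref. [10]. At $\mu=m_t$ this equals 0.01, and the top loop matching correction to $c_\ell$ vanishes [10]. The coefficient $1/6$ in Eq. (4) is therefore changed by less than 1%.

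## C The four-body width

Consider $a\to\bar q\,t^*$ with $t^*\to bW^*$. The quark $q$ is massless, and the virtual top has momentum $p$ with $p^2=\sigma$. By the Dirac equation for $\bar q$, the quark line reduces to

$$\bar u_b\gamma^\alpha P_L\frac{\gamma\cdot p+m_t}{\sigma-m_t^2}(\gamma\cdot p_a)P_Rv_q=\frac{m_t}{\sigma-m_t^2}\,\bar u_b\gamma^\alpha(\gamma\cdot p)P_Rv_q .$$

Integrating over the decay products of $t^*$ gives the matrix $(2\Gamma_*/\sqrt\sigma)(\gamma\cdot p)P_L$. Here $\Gamma_*(\sigma)$ is the weak decay width of a top quark of mass $\sqrt\sigma$. The remaining spin trace is $2\sqrt\sigma\,\Gamma_*\,(m_a^2-\sigma)$. Including colour, the two-body phase space and the conjugate mode,

$$\Gamma_4=\frac{3m_t^2m_a}{8\pi^2}\frac{|c_{i3}|^2}{f^2}\int_0^{m_a^2}d\sigma\Big(1-\frac\sigma{m_a^2}\Big)^2\frac{\sqrt\sigma\,\Gamma_*(\sigma)}{(m_t^2-\sigma)^2}.$$

For $m_a<m_W$, replacing the top and $W$ propagators by their values at zero momentum lowers the integrand. With nine light fermion channels and $y=M_b^2/\sigma$,

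$$\Gamma_*\ge\frac{9G_F^2\sigma^{5/2}}{192\pi^3}\big(1-8y+8y^3-y^4-12y^2\ln y\big)\ge\frac{9G_F^2\sigma^{5/2}}{192\pi^3}(1-8y).$$

The last expression is also a lower bound below threshold, where it is negative. The integrals $\int_0^1z^3(1-z)^2dz=1/60$ and $\int_0^1z^2(1-z)^2dz=1/30$ now give Eq. (9).

Other tree amplitudes for this final state describe virtual $W$ emission in a two-body ALP decay. Their rates are smaller than the corresponding two-body widths by a factor of order $(G_Fm_a^2/16\pi^2)^2\lesssim10^{-7}$. Those widths are part of the total width, so the argument following Eq. (8) shows that the interference is negligible in Eq. (10).
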